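\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{paralist}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{Collapsibility of CAT(0) spaces without convex stars}
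\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adiprasito and Benedetti proved that a $\CAT(0)$ complex is collapsible if its vertex stars are convex. For piecewise euclidean complexes, we determine the dimensions in which this hypothesis can be dropped. It was known to be unnecessary in dimension two. We prove:
\begin{compactenum}[\rm (1)]
\item Every $\CAT(0)$ triangulation of a $3$-manifold is collapsible. This extends Chillingworth's theorem on convex polyhedra.
\item Some $3$-dimensional $\CAT(0)$ pseudomanifolds are not collapsible.
\item For every $d\ge 4$, some $\CAT(0)$ triangulations of the PL $d$-ball are not collapsible.
\end{compactenum}
The examples can be made to require arbitrarily many critical edges, although the first barycentric subdivision of a $\CAT(0)$ complex is always non-evasive.
\end{abstract}

\section{Introduction}

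A complex is \emph{collapsible}, in the sense of Whitehead \cite{Whitehead}, if it can be reduced to a point by removing one free face at a time. The property depends on the triangulation and not just on the space: Bing found triangulations of the $3$-ball that do not have it \cite{Bing}. It is therefore natural to ask which geometric assumptions rule out such examples.

In this paper a \emph{$\CAT(0)$ complex} is a finite complex of convex euclidean polytopes, glued along isometries of faces, whose length metric is $\CAT(0)$. The following complexes are known to be collapsible.
\begin{compactenum}[(a)]
\item $\CAT(0)$ complexes of dimension at most two; see White \cite{White} and the discussion in \cite{Lazar}.
\item Linear triangulations of convex $3$-polytopes (Chillingworth \cite{Chil}).
\item $3$-dimensional $\CAT(0)$ pseudomanifolds made of regular simplices (Crowley \cite{Crowley}).
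\item $\CAT(0)$ simplicial complexes of any dimension in which all vertex stars are convex (Adiprasito--Benedetti \cite[Theorem~1]{AB1}).
\end{compactenum}
Without convex stars less is known. Laz\u{a}r \cite{Lazar} treats $3$-complexes under an extra hypothesis on geodesics; see also the closing remarks of \cite{BL}. The other results allow a subdivision. Convex complexes are collapsible after one barycentric subdivision \cite{AB2}, and Adiprasito and Funar \cite[Theorem~2]{AF2} proved that every $\CAT(0)$ complex has a collapsible barycentric subdivision, together with a version for infinite complexes.

This leaves the question whether \emph{every $\CAT(0)$ complex is collapsible as it stands}. It is pointed out in \cite{AB1} that Bing's balls carry $\CAT(0)$ metrics, but the simplices need not be flat in those metrics, so this does not decide the question. We answer it in every dimension, both for complexes and for manifolds. First, the hypothesis in (d) is superfluous for $3$-manifolds.

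\begin{mainthm}[Theorem~\ref{thm:three}]\label{main:three}
Every $\CAT(0)$ complex that is homeomorphic to a $3$-manifold with boundary is collapsible.
\end{mainthm}

This contains (b), and the manifold case of (c). Our main result is that neither ``manifold'' nor ``$3$'' can be relaxed.

\begin{mainthm}[Theorem~\ref{thm:main}]\label{main:counter}
For every $n$ there are $\CAT(0)$ simplicial complexes of each of the following kinds on which every discrete Morse function has at least $n$ critical edges:
\begin{compactenum}[\rm (i)]
\item normal $3$-dimensional pseudomanifolds with boundary;
\item PL balls of any prescribed dimension $d\ge4$.
\end{compactenum}
In particular, these complexes are not collapsible when $n\ge1$.
\end{mainthm}

\begin{maincor}
All $d$-dimensional $\CAT(0)$ complexes are collapsible if and only if $d\le2$. All $d$-dimensional $\CAT(0)$ complexes that are manifolds are collapsible if and only if $d\le3$.
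\end{maincor}

So Crowley's assumption on the shape of the simplices cannot be omitted, and the subdivision in the theorem of Adiprasito and Funar is needed from dimension three on. On the way to Theorem~\ref{main:three} we also obtain the following strengthening of their theorem for finite complexes.

\begin{mainthm}[Corollary~\ref{cor:sd}]\label{main:sd}
The first barycentric subdivision of every $\CAT(0)$ complex is non-evasive.
\end{mainthm}

The positive results come from sweeping the complex by metric balls and passing to spherical links, a method taken from \cite{AB1,AB2}. The obstruction behind Theorem~\ref{main:counter} is a variant of the classical one from knot theory \cite{Bing,LM,Benedetti}: in a collapsible complex, a small subcomplex $L$ cannot have a complicated complement. We use it in the form that a double cover branched along $L$ has first Betti number at most the number of \emph{vertices} of $L$. The main step is to build a $\CAT(0)$ complex in which many simplices of $L$ are linked with one another while sharing few vertices. We then thicken this complex to a manifold without subdividing $L$.

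\section{Basic notions}

\subsection{Polytopal complexes and links}

All complexes are finite. A \emph{complex of curvature $k\in\{-1,0,1\}$} consists of convex hyperbolic, euclidean or spherical polytopes, respectively, glued along isometries of faces so that any two meet in a common face or not at all. Spherical polytopes lie in open hemispheres. We use the length metric, and we call the complex a \emph{$\CAT(k)$ complex} if this metric is $\CAT(k)$. A $\CAT(1)$ complex may be disconnected. We often identify a complex with its underlying space. The number of vertices of $C$ is $f_0(C)$. The barycentric subdivision $\sd C$ is the order complex of the poset of nonempty faces of $C$.

The \emph{link} $\Lk(\sigma,C)$ is the spherical complex of unit normal directions to the face $\sigma$. It has one face $\Lk(\sigma,\tau)$ for each $\tau\supsetneq\sigma$. At a point in the relative interior of $\sigma$, the space of directions is the spherical join of the unit tangent sphere of $\sigma$ with $\Lk(\sigma,C)$. A \emph{normal $3$-pseudomanifold} is a connected simplicial complex all of whose vertex links are connected surfaces, possibly with boundary.

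\subsection{CAT(k) spaces and convex subsets}

We use the following standard facts from Bridson--Haefliger \cite[Chapters II.1--II.5 and Theorem II.11.1]{BH}.
\begin{compactenum}[(G1)]
\item In a $\CAT(k)$ complex, faces are convex and links are $\CAT(1)$. The euclidean cone over a $\CAT(1)$ space is $\CAT(0)$.
\item A euclidean complex is $\CAT(0)$ if and only if it is simply connected and locally $\CAT(0)$. A spherical complex is $\CAT(1)$ if and only if it is locally $\CAT(1)$ and has no closed local geodesic of length less than $2\pi$.
\item Gluing two $\CAT(k)$ spaces along isometric complete convex subsets gives a $\CAT(k)$ space.
\item In a $\CAT(0)$ space, the nearest-point projection to a compact convex set is $1$-Lipschitz, and the distance from such a set is a convex function. The image of a $1$-Lipschitz retraction is convex, by uniqueness of geodesics.
\end{compactenum}

Let $C$ be a $\CAT(k)$ complex, let $x\in C$, and put $f=\mathrm{d}(x,\cdot)$. Let $B$ be an open ball about $x$, of radius at most $\pi/2$ if $k=1$. Then $B$ is convex, and $f^2$ (for $k\le0$) or $-\cos f$ (for $k=1$) is strictly convex along geodesics in $B$. Together with the first variation formula, this gives:
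\begin{compactenum}[(G5)]
\item[(G5)] On each face $\tau$ that meets $B$, the function $f$ attains its minimum at a unique point $\mu(\tau)$. A point $p\ne x$ of $\tau\cap B$ equals $\mu(\tau)$ if and only if all directions at $p$ pointing into $\tau$ make an angle of at least $\pi/2$ with the direction to $x$.
\end{compactenum}

\subsection{Morse matchings, collapsibility and non-evasiveness}

A face is \emph{free} if it is properly contained in exactly one face. An \emph{elementary collapse} removes these two faces, and $C\searrow C'$ means that a sequence of elementary collapses leads from $C$ to $C'$.

We describe discrete Morse functions by their matchings. A \emph{Morse matching} on a regular cell complex is a set of disjoint pairs $(\rho,\rho')$ of nonempty cells, with $\rho$ a facet of $\rho'$, that has no closed gradient path. Here a closed gradient path is a cyclic sequence of pairs $(\rho_i,\rho_i')$ in which $\rho_{i+1}$ is a facet of $\rho_i'$ other than $\rho_i$. Unmatched cells are \emph{critical}. By Forman \cite{Forman}, a complex is collapsible if and only if it has a Morse matching with a single critical cell, which is then a vertex. Moreover, over any field the Betti number $b_i$ is at most the number of critical $i$-cells.

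A simplicial complex is \emph{non-evasive} \cite{KSS} if it is a point, or if some vertex has non-evasive link and non-evasive deletion. Cones are non-evasive, and non-evasive complexes are collapsible.

\subsection{Subdivisions and regular neighborhoods}

For PL topology we refer to Rourke--Sanderson \cite[Chapter 3]{RS}. A subcomplex $L\subset K$ is \emph{full} if every face of $K$ meets $L$ in a face or not at all. This can always be arranged by starring all faces not in $L$, in order of decreasing dimension. If $L$ is full, the points whose barycentric coordinates on the vertices of $L$ sum to at least $1/2$ form a regular neighborhood of $L$. A regular neighborhood is a PL manifold with boundary at all points at which the ambient polyhedron is one. A PL manifold with a collapsible triangulation is a PL ball \cite{Whitehead}.

\begin{lemma}\label{lem:sub}
Let a compact polyhedron $W$ be the union of a simplicial complex $K$ and a subpolyhedron $W'$. Let $L$ be a subcomplex of $K$ that meets $W'$ only in vertices of $L$. Then $W$ has a triangulation that subdivides $K$, subdivides any given triangulation of $W'$, and contains $L$, not subdivided, as a subcomplex.
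\end{lemma}

\begin{proof}
We may assume that $L$ is full. Put $Z=K\cap W'$. Star all faces $\rho\notin L$ in order of decreasing dimension; if $\rho$ meets $L$, choose the new vertex very close to the barycenter of $\rho\cap L$. We claim that every new face that contains an edge of $L$ meets $Z$ only in vertices of $L$.

Such a face lies in a face $\rho$ of $K$. Each of its vertices is a vertex of $\rho\cap L$, or is close to the barycenter of a positive-dimensional face of $\rho\cap L$. Write $Z\cap\rho$ as a finite union of convex polytopes $Q$. Each $Q$ meets $\rho\cap L$ in at most one point, a vertex. Hence there is an affine function that is nonpositive on $Q$ and positive on $(\rho\cap L)\setminus Q$. It is positive at all vertices of our face except possibly that one, and the claim follows.

So $Z$ lies in the subcomplex $A$ of faces that contain no edge of $L$. Triangulate $A\cup W'$ by a common refinement in which $A$ is full. Then subdivide the faces in neither $A$ nor $L$ by coning over their boundaries, in order of increasing dimension. Since $A\cap L$ consists of vertices, no face of $L$ is affected.
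\end{proof}

\section{Collapsibility from curvature alone}

\subsection{Layers and barycentric subdivisions}

Let $C$, $x$, $f$ and $B$ be as in (G5), and let $\cP(C,B)$ be the poset of faces that meet $B$. The \emph{layer} of a point $p$ is the set of faces $\tau\in\cP(C,B)$ with $\mu(\tau)=p$. Order the nonempty layers by increasing value of $f(p)$, breaking ties arbitrarily. The first layer consists of the faces that contain $x$.

\begin{lemma}\label{lem:layer}
Suppose that the layer of $p$ is nonempty, and let $\sigma$ be the face with $p$ in its relative interior.
\begin{compactenum}[\rm (a)]
\item The face $\sigma$ is the least element of the layer.
\item A face that contains a member of the layer lies in the same layer or in an earlier one.
\item If $p\neq x$, the direction $\xi$ from $p$ to $x$ lies in $\Lk(\sigma,C)$. A face $\tau\supsetneq\sigma$ lies in an earlier layer if and only if $\Lk(\sigma,\tau)$ meets the open ball $B_\xi$ of radius $\pi/2$ about $\xi$ in $\Lk(\sigma,C)$.
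\end{compactenum}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the uniqueness of minima. By (G5), $\xi$ makes an angle of at least $\pi/2$ with all directions tangent to $\sigma$. In the spherical join, this forces $\xi\in\Lk(\sigma,C)$. A direction into $\tau$ has the form $a\cos\theta+w\sin\theta$, with $a$ tangent to $\sigma$, $w\in\Lk(\sigma,\tau)$ and $0\le\theta\le\pi/2$. Its angle with $\xi$ has cosine $\sin\theta\cos\angle(\xi,w)$. Now apply (G5) to $\tau$.
\end{proof}

\begin{theorem}\label{thm:ball}
The order complex of $\cP(C,B)$ is non-evasive.
\end{theorem}

\begin{proof}
We use induction on $\dim C$, for all $k$ at once. The first layer has a least element, so its order complex is a cone. In dimension zero there is no other layer. We add the remaining faces layer by layer, and check that each has a non-evasive link in the order complex at the moment it is added.

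In each layer we add $\sigma$ first. By Lemma~\ref{lem:layer}(b), no proper face of $\sigma$ is present yet. By (c), the link of $\sigma$ is therefore the order complex of $\cP(\Lk(\sigma,C),B_\xi)$, which is non-evasive by (G1) and induction. Then we add the other faces $\tau$ of the layer in any order. Every face of $\tau$ that is present lies in the same layer, so it contains $\sigma$. Every face containing $\tau$ contains $\sigma$ as well. Hence the link of $\tau$ is a cone with apex $\sigma$.
\end{proof}

\begin{cor}\label{cor:sd}
If $C$ is a $\CAT(k)$ complex with $k\le0$, then $\sd C$ is non-evasive.
\end{cor}

\begin{proof}
Take for $B$ a ball that contains $C$.
\end{proof}

\begin{rem}
This recovers criterion (a). If $\dim C\le2$, collapse $C$ until no free face is left. If the result is a graph, it is a point, being contractible. Otherwise each edge of a remaining $2$-face lies in at least two remaining $2$-faces. Then none of the triangles of $\sd C$ inside these faces can be the first of them to be removed in a collapse, contradicting Corollary~\ref{cor:sd}.
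\end{rem}

\subsection{Three-dimensional manifolds}

In a $3$-manifold the same sweep can be carried out without subdividing, provided that we collapse from the center outwards.

\begin{lemma}\label{lem:surface}
Let $S$ be a polytopal sphere or ball of dimension at most two, and let $A$ be a subcomplex with $S\setminus A$ contractible. If $S$ is a sphere, then $A$ is collapsible. If $S$ is a ball, then $A\cup\partial S\searrow\partial S$.
\end{lemma}

\begin{proof}
The case of dimension zero is clear. The manifold $S\setminus A$ is homotopy equivalent to its interior $S\setminus(A\cup\partial S)$. By Alexander duality, $A$ is acyclic if $S$ is a sphere, and $H_*(A\cup\partial S,\partial S)=0$ if $S$ is a ball. If $\dim S=2$, some $2$-face is missing from $A$. Since the dual graph of $S$ is connected, all $2$-faces of $A$ can be collapsed through interior edges of $S$. So we may assume that $A$ is a graph. Then $A$ is a tree in the first case. In the second case $A\cup\partial S$ consists of $\partial S$ and trees, each attached at one point.
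\end{proof}

\begin{theorem}\label{thm:three}
Let $C$ be a $\CAT(k)$ complex, $k\le0$, that is homeomorphic to a $3$-manifold with boundary. Then $C$ is collapsible.
\end{theorem}

\begin{proof}
Since $C$ is compact and contractible, $\partial C$ is a $2$-sphere. Choose a $2$-face $F$ of $\partial C$, let $\Delta$ be the $3$-face containing it, and let $x$ be an interior point of $\Delta$. Take $B=C$. Call a face \emph{interior} if it is not in $\partial C$. Let $C_i$ be obtained from $C$ by removing the interior faces in the first $i$ layers. By Lemma~\ref{lem:layer}(b) this is a subcomplex. We have $C_1=C\setminus\{\Delta\}$, and the last $C_i$ is $\partial C$.

We claim that $C_{i-1}\searrow C_i$ for $i\geq2$. Let $\sigma$ and $\xi$ belong to the $i$-th layer as in Lemma~\ref{lem:layer}. The link $S=\Lk(\sigma,C)$ has dimension at most two. It is a sphere if $\sigma$ is interior, and a ball otherwise. Let $A$ be the subcomplex of faces of $S$ that miss $B_\xi$. The set $S\setminus A$ deformation retracts onto the order complex of $\cP(S,B_\xi)$, so it is contractible by Theorem~\ref{thm:ball}. By Lemma~\ref{lem:layer}(c), $\Lk(\sigma,C_{i-1})=A\cup\partial S$.

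An elementary collapse in this link corresponds to an elementary collapse of $C_{i-1}$. If $\sigma$ is interior, Lemma~\ref{lem:surface} reduces the link to a vertex; then $\sigma$ is free, and we collapse it too. If $\sigma$ is not interior, Lemma~\ref{lem:surface} reduces the link to $\partial S$. In both cases we have removed exactly the interior faces of the layer. This proves the claim.

These collapses involve only interior faces, so they remain valid when $F$ is deleted. Hence
\[C\ \searrow\ C\setminus\{\Delta,F\}\ \searrow\ \partial C\setminus\{F\}.\]
The last complex is a $2$-disk, which is collapsible. (For this final step compare \cite{BZ}.)
\end{proof}

\section{Non-collapsible CAT(0) complexes and balls}

\subsection{Branched double covers}

Let $L$ be a subcomplex of a simplicial complex $C$, and suppose that a double cover of $C\setminus L$ is given. For each face $\rho\notin L$ the set $\rho\setminus L$ is star-shaped, so the cover is trivial over it. Take one copy of each face of $L$ and two copies of every other face, and glue them as the cover prescribes. We obtain a regular cell complex $\widehat C$, the \emph{branched double cover}. Each of its closed cells projects isomorphically onto a face of $C$. As a space, $\widehat C$ does not change when the pair $(C,L)$ is subdivided. We write $\widehat A$ for the preimage of a subset $A\subset C$.

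\begin{lemma}\label{lem:cover}
If $C$ has a Morse matching with $c_1$ critical edges, then over any field
\[b_1(\widehat C)\le 2c_1+f_0(L).\]
\end{lemma}

\begin{proof}
We lift each matched pair $(\rho,\rho')$. If both faces are in $L$, we get one pair. If neither is, we get two disjoint pairs. If only $\rho$ is in $L$, we match it with one lift of $\rho'$ and leave the other lift critical. A closed gradient path in $\widehat C$ would project to one in $C$, so this is a Morse matching. Its critical edges are the lifts of critical edges of $C$, and at most one further edge for each vertex of $L$.
\end{proof}

\subsection{Plates and pages}\label{sec:construction}

Fix $m\in\{2,3\}$ and an integer $r\ge2$. We construct a $\CAT(0)$ complex $X$ of dimension $m+1$ from two kinds of pieces. Put $\delta=\pi/12$ and $\eta=\delta/24$.

\subsubsection*{The plate}
Use coordinates $(u,v,h)$ on $\R^{m-1}\times\R\times\R$. Let $u_1,\dots,u_m\in\R^{m-1}$ be unit vectors forming a regular simplex centered at the origin. Put
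\[o=(0,0,0),\qquad t_i=(10u_i,0,1),\qquad z_i=(u_i,0,1),\]
\[\sigma=\conv\{t_1,\dots,t_m\},\qquad\tau=\conv\{o,(0,\eta,2),(0,-\eta,2)\}.\]
The simplices $\sigma$ and $\tau$ have complementary dimensions and cross at the point $(0,0,1)$, which is interior to both. The \emph{plate} is the polytope $P=\conv(\sigma\cup\tau)$. It is triangulated by the join $\sigma*\partial\tau$, and its boundary is $\partial\sigma*\partial\tau$. We call $\sigma$ the \emph{core} and the $t_i$ the \emph{tips} of $P$.

Let $S_i$ be the section of $P$ by the plane through $o$ and $z_i$ that contains the $v$-axis. The points of $S_i$ have the form $(hu_i,v,h)$ with $0\le h\le2$ and $|v|\le\eta h/2$. So they lie within distance $3$ of $o$, and within angle $\eta$ of the ray from $o$ through $z_i$. The rays from $o$ through the $2m$ points $t_i,z_i$ make pairwise angles larger than $2\delta=30^\circ$. Indeed, their angles with the $h$-axis are $\arctan10>84^\circ$ and $45^\circ$, respectively, and the angle between two rays of the same kind has cosine at most $1/4$. Hence:
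\begin{compactenum}[(P1)]
\item The $2m$ convex sets $[o,t_i]$ and $S_i$ pairwise meet only in $o$. Seen from $o$, they are at angular distance at least $\delta$ from each other.
\item The polygons $S_i$ are congruent, have $o$ as a vertex, and have their boundaries in $\partial P$. Each $S_i$ meets the core only at the interior point $z_i$, and transversally. The loop $\partial S_i$ generates $\pi_1(P\setminus\sigma)\cong\Z$.
\end{compactenum}

\subsubsection*{The page}
The \emph{page} is a euclidean triangle with vertices $c,o,t$, with $|oc|=|ot|=\sqrt{101}$ and angle $\pi-\delta/4$ at $o$. Its other two angles are $\delta/8$. A ray from $o$ into the page that makes an angle at most $\delta/8$ with $[o,t]$ meets $[c,t]$ at distance at least
\[\sqrt{101}\,\sin(\delta/8)/\sin(\delta/4)>5\]
from $o$. So we can fix a congruent copy of $S_i$ in the page, with $o$ placed at $o$, whose other points are interior to the page and are seen from $o$ at angles between $\eta$ and $3\eta=\delta/8$ from $[o,t]$. We call this copy the \emph{window} of the page.

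\subsubsection*{The gluing}
Since free groups are residually finite, every finite graph has finite covers of arbitrarily large girth. We use this twice.
\begin{compactitem}[$\bullet$]
\item Let $J$ be a finite cover, of girth at least $24$, of the graph with two vertices and $m$ directed edges in each direction. So $J$ is bipartite, and all its in-degrees and out-degrees equal $m$. Let $q$ be its number of edges.
\item Let $H$ be a finite cover, of girth at least $192$, of the complete bipartite graph $K_{rq,q}$. Let $\cO$ be its set of vertices of degree $q$, and $\cT$ its set of vertices of degree $rq$. Then $|\cO|=r|\cT|$.
\end{compactitem}
Let $Y$ be the cone over $H$ with apex $c$, in which each triangle $(c,o,t)$, with $o\in\cO$ and $t\in\cT$, is a copy of the page. For each $o\in\cO$, label the $q$ pages containing $o$ bijectively by the edges of $J$. For each $o\in\cO$ and each vertex $e$ of $J$, glue a plate $P_{o,e}$ to $Y$ by the following isometries, all of which take $o$ to $o$.
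\begin{compactitem}[$\bullet$]
\item The $m$ segments $[o,t_i]$ are identified with the sides $[o,t]$ of the $m$ pages at $o$ whose labels enter $e$. We say that these pages \emph{belong} to $P_{o,e}$.
\item The $m$ sections $S_i$ are identified with the windows of the $m$ pages at $o$ whose labels leave $e$.
\end{compactitem}
Call the result $X$. Each page belongs to one plate, and its window lies in a different plate. Two plates meet in at most one point, which lies in $\cO\cup\cT$. For a plate $P$, the set $Z_P=P\cap Y$ is a wedge at $o$ of $m$ segments and $m$ windows.

Let $L$ be the union of all cores. Its vertex set is $\cT$. Apply Lemma~\ref{lem:sub} with $K$ the union of the plates and $W'$ the closure of its complement. This triangulates $X$ by euclidean simplices so that $L$ is a subcomplex with $f_0(L)=|\cT|$.

\begin{proposition}\label{prop:cat}
The complex $X$ is $\CAT(0)$.
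\end{proposition}

\begin{proof}
The cone $Y$, the plates $P$ and the sets $Z_P$ are contractible, so $X$ is contractible. By (G2) it suffices to work locally.

Near any point outside $\{c\}\cup\cO$, the space $X$ is obtained by gluing convex polytopes one at a time along convex sets, so (G3) applies. For example, near $t\in\cT$ we first glue pages along $[c,t]$, and then glue one plate to each page along its side $[o,t]$. The link of $c$ is the graph $H$ with edges of length $\delta/8$. Its cycles have length at least $192\,\delta/8=2\pi$, so it is $\CAT(1)$.

It remains to show that the link $\Lambda$ of a point $o\in\cO$ is $\CAT(1)$. The pages contribute a tree $\Theta$, consisting of $q$ legs of length $\pi-\delta/4$ that issue from one point. Each plate $P_{o,e}$ contributes a spherical polytope $G_e$. It is glued to $\Theta$ along $2m$ convex sets, namely $m$ points and $m$ arcs, one set for each edge of $J$ at $e$. By (P1) these sets are at distance at least $\delta$ from each other in $G_e$. In $\Theta$, all gluing sets are disjoint and lie within $\delta/8$ of the leaves.

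The universal cover of $\Lambda$ consists of copies of $\Theta$ and of the $G_e$, glued along convex sets in the pattern of a tree. By (G3), the union over any finite subtree is $\CAT(1)$. So $\Lambda$ is locally $\CAT(1)$, and no closed local geodesic of length less than $2\pi$ is null-homotopic. We finish by showing that all essential loops have length at least $2\pi$.

Give the edges of $J$ length $\delta$. Let $J^+$ be obtained from $J$ by joining a new vertex to the midpoint of each edge by a segment of length $\pi-\delta/2$. Cycles of $J^+$ that avoid the new vertex have length at least $24\delta=2\pi$. Cycles through it have length at least $2(\pi-\delta/2)+\delta=2\pi$. Define $\varphi:\Lambda\to J^+$ as follows.
\begin{compactitem}[$\bullet$]
\item On the leg labelled $j$, map the initial part of length $\pi-\delta/2$ isometrically onto the corresponding new segment, and map the rest to the midpoint of $j$.
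\item On $G_e$, map a point at distance $s\le\delta/2$ from the gluing set of an edge $j$ to the point of $j$ at distance $s$ from the midpoint, on the side of $e$. Map all other points to $e$.
\end{compactitem}
The map $\varphi$ is well defined and $1$-Lipschitz. Both spaces are assembled in the same pattern from contractible pieces glued along disjoint contractible sets, and $\varphi$ respects this pattern. So $\varphi$ is a homotopy equivalence, and essential loops in $\Lambda$ have length at least $2\pi$.
\end{proof}

\begin{proposition}\label{prop:betti}
There is a unique double cover of $X\setminus L$ that is nontrivial over the boundary of every window. The associated branched cover satisfies
\[b_1(\widehat X;\FF_3)\ge|\cO|=r\,f_0(L).\]
\end{proposition}

\begin{proof}
The set $Y\cap L$ consists of $\cT$ and one interior point of each window. So $Y\setminus L$ deformation retracts onto the union of the window boundaries with the $1$-skeleton of the cone $Y$, with $\cT$ removed. This punctured $1$-skeleton is a tree. Hence $\pi_1(Y\setminus L)$ is free on the window boundaries. By (P2) and van Kampen's theorem, attaching a plate minus its core identifies the $m$ generators in that plate, up to inversion. Thus $\pi_1(X\setminus L)$ is free, with one generator for each plate. This proves the first claim.

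We now describe a cell structure on $\widehat Y$. Let $c^\pm$ be the lifts of $c$. For $o\in\cO$, let $o^\pm$ be the lift joined to $c^\pm$ by a lift of $[c,o]$. Each $t\in\cT$ has just one lift. The edges are $c^\pm o^\pm$, $c^\pm t$ and $o^\pm t$. The double cover of a page $(c,o,t)$, branched at one interior point, is a disk. It is attached along the hexagon
\[t\to o^+\to c^+\to t\to o^-\to c^-\to t.\]
The preimage of the window is a subdisk with $o^+$ and $o^-$ on its boundary. Any path from $o^+$ to $o^-$ in this subdisk is homotopic, within the hexagonal disk, to
\begin{equation}\label{eq:path}
o^+\to c^+\to t\to o^-.
\end{equation}

Since $J$ is bipartite, we can assign signs $\varepsilon(e)=\pm1\in\FF_3$ to its vertices so that adjacent vertices have opposite signs. For each $o\in\cO$ define a $1$-cochain $\zeta_o$ on $\widehat Y$ by
\[\zeta_o(o^+\to t)=\varepsilon(e),\qquad\zeta_o(o^-\to t)=-\varepsilon(e)\qquad\text{if the page $(c,o,t)$ belongs to $P_{o,e}$},\]
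and by zero on all other edges. It vanishes on every hexagon, so it is a cocycle. On the loop $c^+\to o^+\to t\to c^+$, the cocycle $\zeta_o$ is nonzero and all other $\zeta_{o'}$ vanish. Hence the classes $[\zeta_o]$ are linearly independent.

It remains to extend these classes to $\widehat X$. By the Mayer--Vietoris sequence, applied to one plate $P$ at a time, it suffices to show that $[\zeta_o]$ vanishes on each $\widehat Z_P$. Let $P=P_{o',e}$. The space $\widehat Z_P$ is the union of $m$ arcs and $m$ disks, any two of which meet exactly in the two lifts of $o'$. Choose a path from the positive to the negative lift in each of these $2m$ pieces. Their differences generate $H_1(\widehat Z_P)$, so we must show that $\zeta_o$ has the same value on all of them.

If $o'\neq o$, all values are zero. Let $o'=o$. On an arc $o^+\to t\to o^-$ the value is $2\varepsilon(e)$. A window in $P$ lies in a page labelled by an edge from $e$ to some $e'$, and this page belongs to $P_{o,e'}$. By \eqref{eq:path}, the value on the corresponding path is $\varepsilon(e')=-\varepsilon(e)$. Since $2=-1$ in $\FF_3$, the values agree.
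\end{proof}

With Lemma~\ref{lem:cover}, this gives the following. The case $m=2$ is already a counterexample of dimension three.

\begin{cor}
Every Morse matching on the $\CAT(0)$ complex $X$ has at least $(r-1)f_0(L)/2$ critical edges. In particular, $X$ is not collapsible.
\end{cor}

\subsection{CAT(0) regular neighborhoods}

To pass to manifolds we need to thicken $X$ without subdividing $L$. The next result does this for any $\CAT(0)$ simplicial complex. The idea of attaching a cube for each chain of faces comes from Adiprasito and Funar \cite{AF1}, who use it to put $\CAT(0)$ metrics on collapsible complexes.

\begin{proposition}\label{prop:nbhd}
Let $X$ be a $\CAT(0)$ simplicial complex that is a subcomplex of a simplicial complex $W$. Then $X$ is a subcomplex of a $\CAT(0)$ complex $M$ with the following properties.
\begin{compactenum}[\rm (i)]
\item $M$ is PL homeomorphic, relative to $X$, to a regular neighborhood of $X$ in $W$.
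\item $M$ is a union of faces $\lambda\times\Delta$, where $\Delta$ is a simplex with a vertex $0$ and $\lambda=\lambda\times\{0\}$ is a face of $X$. The projections $\lambda\times\Delta\to\lambda$ combine to a retraction $M\to X$.
\end{compactenum}
\end{proposition}

\begin{proof}
We may assume that $X$ is full in $W$. Let $\cP$ be the poset of faces $\rho$ of $W$ that meet $X$ but are not in $X$. For $\rho\in\cP$, the set $X_\rho=\rho\cap X$ is a simplex. For $\cS\subset\cP$ consider the euclidean complex
\[Q_\cS=\big\{(x,u)\in X\times[0,1]^{\cS}\ :\ \operatorname{supp}u\text{ is a chain, and }x\in X_\rho\text{ for all }\rho\in\operatorname{supp}u\big\}.\]
Its faces are products of simplices with cubes, and $Q_\emptyset=X$.

We show by induction on $|\cS|$ that $Q_\cS$ is $\CAT(0)$. Let $\rho\notin\cS$, and let $\cS'$ be the set of elements of $\cS$ comparable with $\rho$. Then $Q_{\cS\cup\{\rho\}}$ is obtained from $Q_\cS$ by attaching $A\times[0,1]$ along
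\[A=\{(x,u)\in Q_{\cS'}:x\in X_\rho\}.\]
By (G3) and (G4), it suffices to find a $1$-Lipschitz retraction $Q_\cS\to A$. First retract onto $Q_{\cS'}$ by setting the other coordinates to zero. Then apply $(x,u)\mapsto(p(x),u)$, where $p:X\to X_\rho$ is the nearest-point projection. This map does take values in $A$. Indeed, if $\operatorname{supp}u$ has an element below $\rho$, then $x\in X_\rho$ and $p(x)=x$. Otherwise $p(x)\in X_\rho\subset X_{\rho'}$ for all $\rho'\in\operatorname{supp}u$. The map is $1$-Lipschitz on each face, hence on $Q_{\cS'}$.

On $Q_\cP$, the coordinate $u_\rho$ is the distance from the convex subset $Q_{\cP\setminus\{\rho\}}$, so it is a convex function. Therefore
\[M=\Big\{(x,u)\in Q_\cP:\ \textstyle\sum_\rho u_\rho\le1\Big\}\]
is convex in $Q_\cP$. Thus $M$ is a $\CAT(0)$ complex, and it satisfies (ii).

For (i), star $W$ at all faces not in $X$, in order of decreasing dimension, and write $\hat\rho$ for the new vertex in $\rho$. The new faces that meet $X$ are the joins $\lambda*\hat\rho_1*\dots*\hat\rho_j$, where $\rho_1<\dots<\rho_j$ is a chain in $\cP$ and $\lambda\subset X_{\rho_1}$. The regular neighborhood meets such a face in the points
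\[(1-s)x+\textstyle\sum_i y_i\hat\rho_i,\qquad x\in\lambda,\quad y_i\ge0,\quad s=\sum_i y_i\le1/2.\]
Sending this point to $(x,y/(1-s))$ is a projective isomorphism onto the corresponding face of $M$. So the regular neighborhood and $M$ are combinatorially equivalent polytopal complexes, by an equivalence that fixes $X$. This gives (i).
\end{proof}

\subsection{Manifolds and pseudomanifolds}

We return to the pair $(X,L)$ of Section~\ref{sec:construction}. We need an ambient space in which the cores are properly embedded, so that the double cover extends. No metric is involved in this step.

\begin{lemma}\label{lem:embed}
The complex $X$ has a PL embedding in a compact polyhedron $W$ with the following properties.
\begin{compactenum}[\rm (i)]
\item If $m=3$, then $W$ is a PL $4$-ball. If $m=2$, then $W$ is a $3$-manifold with boundary, except that near the points of $\{c\}\cup\cO$ it is a cone over a closed connected surface.
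\item The closure of the complement of the plates in $W$ meets $L$ only in $\cT$. The boundary of every core lies in $\partial W$.
\end{compactenum}
\end{lemma}

\begin{proof}
We thicken $X$ around each $o\in\cO$, then around $c$, and glue the pieces.

\medskip\noindent\textbf{Part (I).} \emph{Around $o$.} Choose a small polyhedral cone neighborhood $o*\Lambda'$ of $o$ in $X$ that meets each plate at $o$ in the set $\{h\le h_0\}$, for some small $h_0>0$. The base $\Lambda'$ consists of disjoint $m$-balls, one in each plate, and a graph attached to them at finitely many boundary points. So $\Lambda'$ embeds in a closed connected PL $m$-manifold $\Sigma_o$, which for $m=3$ we take to be the $3$-sphere. Let $D_o$ be the union of the cone $o*\Sigma_o$ and the plates at $o$. It arises from the cone by attaching the balls $P\cap\{h\ge h_0\}$ along disjoint $m$-balls in $\Sigma_o$. Hence $D_o$ is PL homeomorphic to $o*\Sigma_o$.

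\medskip\noindent\textbf{Part (II).} \emph{Around $c$.} From each page $(c,o,t)$ remove the window and the part that lies in $o*\Lambda'$, and take the closure. This leaves a disk. Its boundary consists of $[c,t]$, a segment $[c,c_o]\subset[c,o]$, and an arc from $c_o$ to $t$. The arc runs through $\Lambda'$, around the window, through $\Lambda'$ again, and along $[o,t]$. It lies in $\partial D_o$, and it is exactly the intersection of the disk with $D_o$.

For fixed $o$, these $q$ arcs meet only in $c_o$. They form a tree $E_o\subset\partial D_o$ with $q$ legs, which meets $L$ only in its leaves. The union of all $E_o$ is a copy of $H$. The union of all the disks is a copy of the cone $c*H$.

\medskip\noindent\textbf{Part (III).} \emph{Gluing.} Let $b_o\subset\partial D_o$ be a thin regular neighborhood of $E_o$ relative to its leaves: a small ball about $c_o$, with a spindle along each leg that narrows to a point at the leaf. We choose it so thin that it meets $L$ only in the leaves. The pair $(b_o,E_o)$ is a cone over an $(m-1)$-sphere with $q$ marked points.

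Embed $H$ in a closed connected PL $m$-manifold $\Sigma$. For $m=3$, take the $3$-sphere. For $m=2$, choose the surface so that the edges at each $o$ have the same cyclic order as the legs in $b_o$. Take neighborhoods $b_o'\subset\Sigma$ of the trees $E_o\subset H$ in the same way, so that $b'_o\cap H=E_o$ and distinct $b_o'$ meet only in points of $\cT$. There are PL homeomorphisms $b_o\to b_o'$ that take each leg to the corresponding leg. Use them to glue all $D_o$ to the cone $c*\Sigma$, and call the result $W$. By Part (II), $W$ contains $X$.

The gluings can be done one at a time, and each is a boundary connected sum along an $m$-ball. This gives (i). A point of a core other than a tip lies in no $o*\Sigma_o$ and in no $b_o$, so near this point $W$ coincides with the plate. The tips lie on the boundaries of the gluing balls, so they remain in $\partial W$. Since $\partial\sigma\subset\partial P$, we obtain (ii).
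\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $d\ge3$. There is a $d$-dimensional $\CAT(0)$ simplicial complex on which every Morse matching has at least $n$ critical edges, and which is a normal pseudomanifold if $d=3$ and a PL ball if $d\ge4$.
\end{theorem}

\begin{proof}
Take $m=2$ if $d=3$, and $m=3$ otherwise. Let $W$ be as in Lemma~\ref{lem:embed}. By part (ii) of that lemma and Lemma~\ref{lem:sub}, we can triangulate $W$ so that $X$ is a subcomplex made of euclidean simplices and the cores are faces. Let $M$ be the $\CAT(0)$ regular neighborhood of $X$ from Proposition~\ref{prop:nbhd}. Triangulate $M$ without new vertices, for instance by pulling. Then $L$ is a subcomplex of $M$, and still $f_0(L)=|\cT|$.

If $m=2$, then $M$ is a normal $3$-pseudomanifold. If $m=3$, it is a PL $4$-manifold, and $\sd M$ is collapsible by Corollary~\ref{cor:sd}. So in that case $M$ is a PL ball.

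Next we extend the double cover. Near $L$ the space $M$ is a manifold, and $L$ is a mod~$2$ cycle of codimension two relative to $\partial M$. By Lefschetz duality, $L$ defines a class in $H^2(M,M\setminus L;\Z/2)$. By (P2), this class takes the value $1$ on every window. Since $M$ is contractible, it is the coboundary of a class in $H^1(M\setminus L;\Z/2)$, which takes the value $1$ on the boundary of every window. The corresponding double cover therefore restricts to the one in Proposition~\ref{prop:betti}. In particular, $\widehat X\subset\widehat M$.

The retraction of Proposition~\ref{prop:nbhd}(ii) lifts to a retraction $\widehat M\to\widehat X$: project each lift of a face $\lambda\times\Delta$ onto the lift of $\lambda$ that it contains. Hence
\[b_1(\widehat M;\FF_3)\ \ge\ b_1(\widehat X;\FF_3)\ \ge\ r|\cT|.\]
By Lemma~\ref{lem:cover}, every Morse matching on $M$ has at least $(r-1)|\cT|/2$ critical edges. Taking $r$ large settles the cases $d=3$ and $d=4$.

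For $d>4$, let $I=[0,1]^{d-4}$ and triangulate the $\CAT(0)$ ball $M\times I$ without new vertices. The subcomplex $L\times I$ has $2^{d-4}|\cT|$ vertices, and $\widehat M\times I$ is a double cover branched along it. By Lemma~\ref{lem:cover}, every Morse matching has at least $(r-2^{d-4})|\cT|/2$ critical edges. This is at least $n$ when $r$ is large.
\end{proof}

\begin{rem}
The large links at $c$ and at the points of $\cO$ are essential to the construction, and our balls are not convex subsets of euclidean space. So Theorem~\ref{thm:main} says nothing about the special case of linear triangulations of convex polytopes, which is the subject of \cite{Chil,AB2}.
\end{rem}

\end{document}
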